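\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{\textsc{Claim}}
\newcommand{\NN}{\mathbf{N}^+}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Few gaps and the optimal pair correlation rate]{The number of gaps and the optimal rate of convergence to Poissonian pair correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_N(s)$ be the pair correlation function of the first $N$ terms of a sequence on the torus, and let $g(N)$ be the number of distinct gap lengths between them. Aistleitner, Lachmann, Leonetti and Minelli showed that $F_N(s)\to 2s$ is compatible with arbitrarily slow growth of $g$.

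We prove the optimal quantitative form of their theorem. If $f$ increases to infinity and $N/f(N)$ is weakly increasing, then some sequence satisfies $g(N)\le f(N)$ for large $N$ and
$$F_N(s)=2s+O\left(\frac1{f(N)}+\frac{\log N}{N}\right)$$
uniformly for bounded $s$. Neither term can be improved, for any such $f$. In particular, $(\log N)/N$ is the fastest possible rate of convergence to Poissonian pair correlations. At the cost of an arbitrarily slowly growing factor in the error, the sequence can have Poissonian correlations of all orders.
\end{abstract}
\maketitle

\section{Introduction}

Write $\|\cdot\|$ for the distance to the nearest integer. The pair correlation function of a sequence $(x_n)$ on the torus $\mathbf{R}/\ZZ$ is
$$
F_N(s):=\frac1N\#\left\{1\le i\ne j\le N:\ \|x_i-x_j\|<\frac sN\right\},
$$
and the sequence has \emph{Poissonian pair correlations} when $F_N(s)\to2s$ for every $s>0$. The points $x_1,\dots,x_N$ cut the torus into $N$ arcs, called gaps; a repeated point produces a gap of length $0$. We denote by $g(N)$ the number of distinct lengths of these arcs.

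Larcher and Stockinger \cite{LS} proved that Poissonian pair correlations force $g(N)\to\infty$. Fiedler and Wei\ss{} \cite{FW} extended this to every continuous limit of $F_N$. The problem whether $g$ must grow at some definite speed \cite[Problem 4]{LSsurvey} was settled by Aistleitner, Lachmann, Leonetti and Minelli.

\begin{theorem}[\cite{ALLM}]\label{thm:old}
For every $f:\NN\to\NN$ tending to infinity, some sequence with Poissonian pair correlations has $g(n)\le f(n)$ for all large $n$.
\end{theorem}

This theorem gives no rate of convergence. Its proof samples independent points from dyadic grids, and independent sampling already makes $F_N(s)$ fluctuate by about $N^{-1/2}$; see \cite{BPT} for almost sure estimates. To measure the rate, put
$$
\Delta_N(S):=\sup_{0<s\le S}|F_N(s)-2s|\qquad\text{and}\qquad E_N(S):=\max_{n\le N}\,n\Delta_n(S).
$$

\begin{question}\label{q}
How small can these errors be if $g(n)\le f(n)$ for all large $n$?
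\end{question}

We determine the least possible order of $E_N(S)$ for every weakly increasing unbounded $f$. There are two obstructions. The first is a quantitative version of the multiplicity argument in \cite[Section 2]{ALLM}. The second comes from Schmidt's theorem on irregularities of distribution.

\begin{theorem}\label{thm:lower}
For every sequence and all large $N$ we have, with an absolute implied constant,
$$
E_N(2)\gg\max_{n\le N}\frac n{g(n)}+\log N .
$$
\end{theorem}

Our main result says that there is no further obstruction.

\begin{theorem}\label{thm:main}
Let $f:\NN\to\NN$ be weakly increasing and unbounded. Then there is a sequence such that $g(n)\le f(n)$ for all large $n$ and, for all $S>0$ and $N\ge2$,
\begin{equation}\label{eq:main}
E_N(S)\ll_S\max_{n\le N}\frac n{f(n)}+\log N .
\end{equation}
\end{theorem}

The right-hand side is $o(N)$, so Theorem \ref{thm:old} follows on replacing $f(n)$ by $\min_{k\ge n}f(k)$. For regular rates, the answer to Question \ref{q} takes the following form.

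\begin{corollary}\label{cor}
Let $f:\NN\to\NN$ be arbitrary. Let $R(n)>0$ increase weakly to infinity, with $R(n)/n$ weakly decreasing. A sequence with $g(n)\le f(n)$ for large $n$ and $\Delta_n(S)\ll_S1/R(n)$ for all $S$ exists if and only if
$$
R(n)\ll\min\left\{f(n),\ \frac n{\log n}\right\}.
$$
\end{corollary}

Necessity follows from Theorem \ref{thm:lower}. For sufficiency, apply Theorem \ref{thm:main} to $\max\{1,\lfloor cR(n)\rfloor\}$ with $c$ small. Thus $N^\theta$ gap lengths allow the rate $N^{-\theta}$ for each $0<\theta<1$. The best rate for any sequence is $(\log N)/N$, and $N/\log N$ gap lengths suffice to reach it.

This rate concerns the distances between the points. The discrepancy of the points themselves is a different quantity, whose relation to pair correlations is studied in \cite{GL}. Porath \cite{Porath} and Tan, Zhang and Zhou \cite{TZZ} recently showed that it can be $O((\log N)/N)$ for a sequence with Poissonian pair correlations.

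Our construction also reaches higher orders. A sequence has \emph{Poissonian correlations of all orders} if, for all $k\ge2$ and $\phi\in C_c(\mathbf{R}^{k-1})$,
$$
\frac1N\sum_{\substack{i_1,\dots,i_k\le N\\ \text{distinct}}}\phi\big(N(x_{i_1}-x_{i_2}),\dots,N(x_{i_1}-x_{i_k})\big)\to\int\phi,
$$
where the differences are taken in $[-1/2,1/2)$. The gaps of such a sequence are asymptotically exponentially distributed \cite[Appendix A]{KR}.

\begin{theorem}\label{thm:all}
Let $f,\omega:\NN\to\NN$ be weakly increasing and unbounded. There is a sequence with Poissonian correlations of all orders such that $g(n)\le f(n)$ for large $n$ and \eqref{eq:main} holds with its right-hand side multiplied by $\omega(N)$.
\end{theorem}

We do not know whether the factor $\omega$ can be removed. Finally, the logarithmic bound cannot hold uniformly in all $s$, even with the exact expected value as main term.

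\begin{proposition}\label{prop}
For every sequence and all large $N$ there is $n\in[N,2N]$ with
$$
\sup_{0<s\le n/2}\left|F_n(s)-2s\left(1-\frac1n\right)\right|\gg n^{-1/2}.
$$
\end{proposition}

The lower bounds are proved in Section \ref{sec:lower}, and Theorems \ref{thm:main} and \ref{thm:all} in Sections \ref{sec:main} and \ref{sec:all}.

\subsection{Notations}
The symbols $O,o,\ll,\gg$ have their usual meaning, and $|I|$ is the Lebesgue measure of $I$. Dyadic intervals are closed on the left and open on the right. For $I\subseteq[0,1/2]$ we put
$$
P_n(I):=\#\{i<j\le n:\|x_i-x_j\|\in I\},\qquad D_n(I):=P_n(I)-n(n-1)|I|.
$$
Hence, for $s\le n/2$,
\begin{equation}\label{eq:FD}
n(F_n(s)-2s)=2D_n([0,s/n))-2s.
\end{equation}

\section{Proofs of Theorem \ref{thm:lower} and Proposition \ref{prop}}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $n\ge4$. At least $n/2$ gaps are shorter than $2/n$, so some length $\ell<2/n$ occurs at least $n/(2g(n))$ times. Then $F_n$ jumps by at least $1/g(n)$ at $s=n\ell$, where $F_n(0):=0$. Therefore $\Delta_n(2)\ge1/(2g(n))$.

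It remains to show that $E:=E_N(2)\gg\log N$. Schmidt's theorem \cite{Schmidt} states that, for any $N'\ge2$ points in the unit square, there is a rectangle anchored at the origin whose number of points differs from $N'$ times its area by $\gg\log N'$. We apply it to the points
$$
\big(j^2/N^2,\ N\|x_i-x_j\|\big),\qquad i<j\le N,\quad\|x_i-x_j\|<1/N.
$$
With $n=\lfloor N\sqrt u\rfloor$, the number of these points in $[0,u]\times[0,v)$ is
$$
P_n([0,v/N))=n^2v/N+O(E)=Nuv+O(E+1).
$$
In particular $N'=N+O(E+1)$, so the count is also $N'uv+O(E+1)$. Either $E\gg N$, or $N'\ge N/2$ and $E+1\gg\log N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $\varepsilon>0$ be a small absolute constant. By \eqref{eq:FD}, it suffices to refute the assumption that $|D_n([0,t))|\le\varepsilon\sqrt N$ for all $n\in[N,2N]$ and $t\le1/2$.

For $h\in\{1,2,4\}$ write $\sum_{k\le n}e^{2\pi ihx_k}=r_h(n)e^{i\theta_h(n)}$ with $r_h(n)\ge0$. Integration by parts gives
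$$
r_h(n)^2-n=2\int_{[0,1/2]}\cos(2\pi ht)\,D_n(\mathrm dt)=O(\varepsilon\sqrt N).
$$
Put $\alpha_h(n):=2\pi hx_{n+1}-\theta_h(n)$. Since $r_h(n+1)^2=r_h(n)^2+1+2r_h(n)\cos\alpha_h(n)$, we get $\alpha_h(n)\equiv e_h(n)\pi/2+O(\varepsilon)\pmod{2\pi}$ with $e_h(n)=\pm1$, for $N\le n<2N$. The arguments can therefore be chosen so that
$$
\theta_h(n+1)-\theta_h(n)=\frac{e_h(n)+O(\varepsilon)}{\sqrt n}.
$$
For $h=1,2$ we have
$$
2\theta_h-\theta_{2h}=\alpha_{2h}-2\alpha_h\equiv\pi+e_{2h}\pi/2+O(\varepsilon)\pmod{2\pi}.
$$
The left-hand side changes by $O(N^{-1/2})$ at each step. Hence $e_2$ and $e_4$ are constant, and $2\theta_2-\theta_4$ stays in an interval of length $O(\varepsilon)$. But its increments are $(2e_2-e_4+O(\varepsilon))/\sqrt n$, and $|2e_2-e_4|\ge1$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

From \cite{ALLM} we take the way of bounding $g$: the points lie on dyadic grids, and a well-spread subsequence keeps all gaps short. In our construction this subsequence consists of jittered samples, called \emph{layers}; for the pair correlations of jittered samples, see \cite{FGW}. The layers are designed to create slightly too few pairs at every distance. The missing pairs are supplied by \emph{dipoles} $(\xi,\xi+t)$ with $\xi$ uniformly random. A dipole adds the distance $t$, and the choice of $t$ has no effect on the expected number of other distances. So we are free to choose $t$ where the current count is too low. We do this by a dyadic feedback rule, in the spirit of the online thinning of \cite{DFGR}.

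\subsection{The construction}
Let $A$ be a large absolute power of $2$, to be fixed in Claim \ref{cl:mean}, and define $j_0$ by $2^{j_0}=(8A)^2$. The parameters are two sequences $(M_j)_{j\ge j_0}$ and $(p_j)_{j\ge j_0}$ of powers of $2$ with
\begin{equation}\label{eq:par}
j\le M_j\le2^j,\qquad 8A\le p_j\le2^{j/2},\qquad\frac{M_{j+1}}{M_j},\ \frac{p_{j+1}}{p_j}\in\{1,2\}.
\end{equation}
Constants in the claims below depend on these sequences only where indicated. Put
$$
B_j:=[2^j,2^{j+1})\cap\ZZ,\qquad\delta_j:=M_j4^{-j},\qquad c_j:=2^j/p_j .
$$
Then $\delta_j\le2^{-j}$ and $\delta_j/\delta_{j+1}\in\{2,4\}$.

The block $B_j$ is the union of the \emph{periods} $[kp_j,(k+1)p_j)$, where $c_j\le k<2c_j$. The first index of each period belongs to layer $j$, and the second to layer $j-1$. The other indices are grouped into dipoles $(n,n+1)$ with $n$ even; we call $n$ the head and $n+1$ the tail. So there are three \emph{kinds} of indices: layer indices, heads and tails.

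Each index receives a provisional position $\xi_n$ and a final position $x_n$. For $n<2^{j_0}$ and for $n$ in layer $j_0-1$, both are $0$. At the start of block $j\ge j_0$ we draw the provisional positions of the whole of layer $j$. We then go through $B_j$ in increasing order, drawing each dipole when it is reached and rounding each $\xi_n$ to $x_n$. The three operations are as follows.

\smallskip
\noindent\emph{Drawing a layer.} Layer $j$ has $L=c_j+c_{j+1}\in\{2c_j,3c_j\}$ indices. Divide the torus into $c_j$ equal \emph{cells}. Fix an involution $C\mapsto C^*$ of the cells which, for each $u\ge1$, exchanges exactly $\lfloor4^{-u}c_j\rfloor$ pairs of cells lying $u$ positions apart. It exists because $\sum_{u\ge1}(u+1)4^{-u}<1$, so the pairs fit into disjoint runs of cells.

Each cell $C$ gives one \emph{site} $C$ and $c_{j+1}/c_j$ further sites $C\cup C^*$. Choose independent uniform points in these $L$ sites, and assign them to the indices of the layer by an independent uniformly random bijection. Each $\xi_n$ is then uniform on the torus, and each cell contains between one and five of the points.

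\smallskip
\noindent\emph{Drawing a dipole.} A \emph{shell} is a dyadic interval $[u,2u)$ with $u\le1/4$. Consider the period $[kp_j,(k+1)p_j)$ of $B_j$, and let $2^h$ be the largest power of $2$ dividing $k$. The first $A$ dipoles of the period are \emph{assigned} to the shell of length $2^h/c_j$, and the next $A$ to the shell of length $2^{-h-1}/c_j$, in each case provided that this length lies in $[\delta_j,1/4]$.

A dipole $(n,n+1)$ in $B_j$ is \emph{active} if it is assigned to a shell $J$ with $D_{n-1}(J)<0$. In that case bisect $J$ repeatedly, always keeping a half on which $D_{n-1}$ is negative, until an interval $[u,u+\delta_j)$ is reached, and set $t:=u+\delta_j/256$. For an inactive dipole set $t:=1/2+\delta_j/256$. Draw $\xi_n$ uniformly and independently of the past, and put $\xi_{n+1}:=\xi_n+t$.

\smallskip
\noindent\emph{Rounding.} For $n\in B_j$ we take $x_n=k_n\delta_j/512$ in the arc $[\xi_n,\xi_n+\delta_j)$, where $k_n\equiv5\pmod 8$ for layer indices and $k_n\equiv1\pmod8$ for heads. In a dipole we put $x_{n+1}:=x_n+t$, so that tails have residue $3$. For indices of all three kinds we require:
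\begin{itemize}
\item[(R)] $x_n-x_i\notin\delta_j\ZZ$ for the $20$ indices $i<n$ of the same block and kind for which $\xi_i$ is nearest to $\xi_n$ (or for all such $i$, if there are fewer).
\end{itemize}
This excludes at most $40$ of the $64$ candidates for a layer point or a dipole. All ties and remaining choices are resolved by a fixed rule.

\smallskip
An arc of length $4\cdot2^{-j}$ meets at most two cells of each of the layers $j-1$ and $j$. Hence:
\begin{itemize}
\item[(L)] for $j>j_0$, such an arc contains $\xi_n$ for at most $20$ layer indices $n\in B_j$.
\end{itemize}

\begin{claim}\label{cl:gaps}
\emph{(Few gap lengths.)} If $N\in B_m$ and $m\ge j_0+2$, then $g(N)\le2^{13}p_m2^m/M_m$.
\end{claim}
\begin{proof}
Layer $m-2$ is complete at time $N$, and rounding moves its points by less than one cell. So every gap is at most $3/c_{m-2}\le12p_m2^{-m}$. Every gap is also a multiple of $\delta_m/512$.
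\end{proof}

\subsection{Probabilistic estimates}
For $j\ge j_0+2$ put $y_i^{(j)}:=x_i$ if $i<2^{j-1}$, and $y_i^{(j)}:=\xi_i$ otherwise. A pair $i<n$ with $n\in B_j$ and $j\ge j_0+2$ is \emph{ordinary} if it is not a dipole. Its \emph{nominal distance} is $\|\xi_n-y^{(j)}_i\|$, which differs from $\|x_n-x_i\|$ by at most $5\delta_j$. Observe that if $i<2^{j-1}$, then $x_i$ is fixed before $\xi_n$ is drawn.

Below, $U$ is a bounded Borel subset of $\{n\in\ZZ:n\ge2^{j_0+2}\}\times[0,1/2]$, with sections $U_n$. Let $\nu(U)$ be the number of ordinary pairs $i<n$ whose nominal distance lies in $U_n$. Let $Q(U)$ be the number of those with $\|x_n-x_i\|\in U_n$. Finally, put
$$
\mu(U):=\EE\,\nu(U)\qquad\text{and}\qquad W(U):=\sum_n2(n-1)|U_n|.
$$
We call $W(U)$ the \emph{weight} of $U$. It is the expected count for independent uniform points.

\begin{claim}\label{cl:mean}
\emph{(Deficit and capacity.)} We always have $\mu(U)\le2W(U)$. Moreover, given $S,p\in\NN$, there is $\varepsilon=\varepsilon(S,p)\in(0,1)$ with the following property. Let $K\in\NN$, let $m$ be large in terms of $S,p,K$, and suppose that $p_m=p$. Let $U=(\sigma,N]\times I$, where $2^{m-K}-1\le\sigma\le N<2^{m+1}$ and $I\subseteq[0,S2^{-m})$ is an interval. Then
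\begin{equation}\label{eq:deficit}
\mu(U)\le(1-2\varepsilon)W(U)+O_{S,p,K}(1).
\end{equation}
If $I$ is a shell with $|I|\ge4^K\delta_m$, and $\alpha$ dipoles within $(\sigma,N]$ are assigned to $I$, then
\begin{equation}\label{eq:capacity}
\mu(U)+\alpha\ge(1+2\varepsilon)W(U)-O_{S,p,K}(1).
\end{equation}
\end{claim}
\begin{proof}
For an ordinary pair, $\xi_n-y_i^{(j)}$ is uniform on the torus unless both indices lie in the same layer. Consider a layer with $c$ cells and $L$ sites, and let $\varphi_a$ be the uniform density on the site $a$. Since $\sum_a\varphi_a=L$, the difference of two points of the layer has density
$$
\frac L{L-1}-\kappa(t),\qquad\text{where}\quad\kappa(t):=\frac1{L(L-1)}\sum_a\int\varphi_a(z)\varphi_a(z+t)\,\mathrm dz.
$$
This gives $\mu\le2W$.

Let $\tau(z):=\max\{1-|z|,0\}$ and $|t|\le1/2$. The integral equals $c\tau(ct)$ if the site is one cell. It equals $\frac c2\tau(ct)+\frac c4\tau(ct-u)+\frac c4\tau(ct+u)$ if the site consists of two cells $u$ positions apart. Hence, for $0\le t\le1/2$ and with absolute constants,
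\begin{equation}\label{eq:kappa}
\kappa(t)\ll4^{-ct},\qquad\text{and}\qquad\kappa(t)\gg4^{-ct}\ \text{ if }\ 4^{ct+1}\le c.
\end{equation}
For a layer index $n$, let $b_n$ be the number of earlier indices in its layer, and let $\kappa_n$ be the function $\kappa$ of that layer. Since $N|I|\le2S$,
\begin{equation}\label{eq:mu}
\mu(U)=W(U)-\sum_{\substack{\sigma<n\le N\\ n\text{ a layer index}}}2b_n\int_I\kappa_n+O(S).
\end{equation}
The incomplete periods at the two ends of $(\sigma,N]$ contribute $O_{S,p}(1)$ to every quantity involved. So consider a complete period in $B_j$, where $m-K\le j\le m$. Its contribution to $W(U)$ is at most $p_j2^{j+2}|I|$.

The second index of the period has $b_n\ge c_{j-1}\ge2^{j-1}/p$, and $\kappa_n\gg4^{-S}$ on $I$ by \eqref{eq:kappa}. This proves \eqref{eq:deficit}.

Now let $I$ be a shell and put $z:=c_j|I|\le S$. Both layer indices of the period have $b_n\le3c_j$ and $\kappa_n\ll2^{-z}$ on $I$. So the period contributes at most $C_1\min\{z,1/z\}$ to the sum in \eqref{eq:mu}, where $C_1\ge1$ is absolute and independent of $A$. On the other hand, $\delta_j\le|I|\le1/4$, so any $k$ consecutive periods of $B_j$ contain at least $\frac12Ak\min\{z,1/z\}-A$ dipoles assigned to $I$. Fix $A\ge4C_1$. Up to an error $A$ per block, this leaves a surplus of at least $\min\{z,1/z\}$ per period. The weight of a period is at most $4p^2z\le4p^2S^2\min\{z,1/z\}$, and \eqref{eq:capacity} follows.
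\end{proof}

\begin{claim}\label{cl:local}
\emph{(Large clusters are rare.)} There is an event $G$ with $\PP(G)\ge1/2$ on which, for all $S\in\NN$ and $j\ge j_0+2$,
\begin{equation}\label{eq:local}
\sum_{i<2^{j+1}}e^{\gamma r_i}\ll2^j,\quad\text{where}\quad r_i:=\#\{i'<2^{j+1}:\|y^{(j)}_{i'}-y^{(j)}_i\|\le2S2^{-j}\}
\end{equation}
and $\gamma=\gamma(S)>0$.
\end{claim}
\begin{proof}
For a dipole in $B_b$, let $\chi(z)\in\{0,1,2\}$ be the number of its provisional points within $2^{1-b}$ of $z$. Let $T_b(z)$ be the sum of $\chi(z)$ over the dipoles of $B_b$. Fix a small absolute $\eta>0$.

Given $a\ge j_0$, go through the dipoles from block $a$ onwards, and let $\Pi(z)$ be the running product of the factors $1+\eta\chi(z)$. Conditionally on the past, a factor from $B_b$ has mean $1+8\eta2^{-b}$ and second moment $1+O(\eta2^{-b})$. So $\int\Pi$, divided by the product of the means, is a martingale starting at $1$. Its increment at a dipole of $B_b$ has variance at most
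$$
\EE\Big(\int\chi\Pi\Big)^2\le8\cdot2^{-b}\,\EE\int\chi\Pi^2\ll4^{-b}e^{O(\eta)(b-a+1)},
$$
where $\Pi$ is the product before this dipole. These variances sum to $O(2^{-a})$. By Kolmogorov's maximal inequality, there is an event $G$ with $\PP(G)\ge1/2$ on which the martingales for all $a$ are bounded by one absolute constant. On $G$ we thus have
$$
\int(1+\eta)^{(T_a+\dots+T_j)/2}\ll e^{4\eta(j-a+1)}\qquad(j_0\le a\le j).
$$

Let $Y(z)$ count the $i<2^{j+1}$ with $\|y_i^{(j)}-z\|\le2^{-j}$. Consider the set of $z$ for which the least such $i$ lies in $B_a$, where for $a=j_0$ we include all smaller indices. This set has measure $O(2^{a-j})$, and on it $Y\le T_a+\dots+T_j+O(j-a+1)$ by (L). For a small absolute $\gamma_0>0$, the Cauchy--Schwarz inequality gives
$$
\int e^{\gamma_0Y}\ll1+\sum_{a\le j}2^{(a-j)/2}e^{(2\eta+O(\gamma_0))(j-a+1)}\ll1.
$$
There is a sum $Y_S$ of $3S$ translates of $Y$ such that $r_i\le Y_S(z)$ whenever $\|y^{(j)}_i-z\|\le2^{-j}$. Hence the sum in \eqref{eq:local} is at most $2^{j}\int Ye^{\gamma Y_S}$. For $\gamma:=\gamma_0/(6S)$, this is $O(2^j)$ by H\"older's inequality.
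\end{proof}

The next inequality combines a case of Finner's inequality \cite{Finner} with an inequality for the symmetric group due to Barthe, Cordero-Erausquin, Ledoux and Maurey \cite{BCLM}. For completeness we give the semigroup argument of \cite{BCLM}.

\begin{claim}\label{cl:holder}
\emph{(A H\"older inequality.)} Let $\pi$ be a uniformly random bijection from a finite set $V$ to another set of the same size. Let $(\zeta_a)_{a\in V}$ be independent of each other and of $\pi$. Let $H_1,\dots,H_r$ be bounded above and below by positive constants, with $H_k$ a function of $(\pi(a),\zeta_a)_{a\in V_k}$. If each $a$ lies in at most $q$ of the sets $V_k\subseteq V$, then
$$
\EE\prod_kH_k^{1/(2q)}\le\prod_k(\EE H_k)^{1/(2q)}.
$$
\end{claim}
\begin{proof}
Let $\mathcal L$ generate the Markov process in which each two values of $\pi$ are exchanged at rate $1$, and each $\zeta_a$ is resampled at rate $1$. Then $H_k(t):=e^{t\mathcal L}H_k$ still depends only on the coordinates in $V_k$, and it tends to $\EE H_k$ as $t\to\infty$. Put $\Psi(t):=\prod_kH_k(t)^{1/(2q)}$. A move of the process changes at most $2q$ factors, so the inequality of arithmetic and geometric means gives
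$$
\mathcal L\Psi\le\frac\Psi{2q}\sum_k\frac{\mathcal LH_k(t)}{H_k(t)}=\partial_t\Psi.
$$
Since $\EE\mathcal L\Psi=0$, the function $\EE\Psi(t)$ is weakly increasing.
\end{proof}

\begin{claim}\label{cl:exp}
\emph{(Exponential moments.)} For each $S\in\NN$ there is $C_S$ such that, if $U_n\subseteq[0,S2^{-j}]$ for all $j$ and $n\in B_j$, then
$$
\EE\left[\mathbf 1_G\,e^{\lambda(\nu(U)-\mu(U))}\right]\le e^{C_S\lambda^2W(U)}\qquad\text{for }|\lambda|\le1/C_S.
$$
\end{claim}
\begin{proof}
Implied constants may depend on $S$. A \emph{step} is the drawing of a layer or of a dipole. Let $X$ be the number of pairs counted by $\nu(U)$ whose nominal distance is determined at a given step. In such a pair, either both points belong to the layer being drawn, or one point is already known and the other is conditionally uniform. Hence $\EE'X=\EE X$, where $\EE'$ denotes expectation conditional on the past.

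Attach each of these pairs to one of its points drawn at this step. For two points of the same layer, use a fixed ordering of the sites to decide. Let $Z_n$ be the number of pairs attached to the point with index $n$. For layer $\ell$, the number attached to the point of a given site depends only on the positions and indices of the points from sites within distance $S2^{-\ell}$ of that site. There are at most $q=O(S)$ such sites. Put $\psi(z):=e^z-1-z$. Claim \ref{cl:holder} and the inequality $\log y\le y-1$ give
\begin{equation}\label{eq:step}
\log\EE'e^{\lambda(X-\EE X)}\le\frac1{2q}\sum_n\EE'\psi(2q\lambda Z_n).
\end{equation}
For a dipole, \eqref{eq:step} follows from H\"older's inequality.

For $n\in B_j$ write $Z_n=Z_n'+Z_n''$, where $Z_n'$ counts the pairs whose other index $i$ is smaller than $n$ and has $y_i^{(j)}$ already known. In the pairs counted by $Z_n''$, the other index belongs to the layer being drawn, or is larger than $n$ and was drawn earlier. In both cases it belongs to one of the two most recently drawn layers. So $Z_n''=O(1)$, and for small $|\lambda|$ we have
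$$
\psi(2q\lambda Z_n)\ll\lambda^2\big(Z_n'e^{\gamma Z_n'}+Z_n''\big).
$$
Define $\tilde r_i$ like $r_i$, but using only the points known before the step. If $i$ contributes to $Z_n'$, then $Z_n'\le\tilde r_i$. Since $\xi_n$ is conditionally uniform,
$$
\EE'\big[Z_n'e^{\gamma Z_n'}\big]\le2|U_n|\sum_{i<n\text{ known}}e^{\gamma\tilde r_i}.
$$

Stop just before the first step at which one of these last sums exceeds the bound in \eqref{eq:local}. This decision depends only on the past, and on $G$ we never stop. At each step performed, \eqref{eq:step} is $\ll\lambda^2(\sum_nn|U_n|+\EE X)$, where $n$ runs over the indices of the step. These bounds are deterministic, and their total is $\ll\lambda^2(W(U)+\mu(U))\ll\lambda^2W(U)$. The claim follows by taking successive conditional expectations.
\end{proof}

A distance lying on a coarse grid also lies on all later grids, so it could collect about $M_j$ pairs from each of many blocks. This could cost a factor $\log N$ in \eqref{eq:main}. Rule (R) prevents it.

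\begin{claim}\label{cl:mult}
\emph{(Multiplicities of distances.)} There is an event $G'\subseteq G$ with $\PP(G')\ge1/4$ on which, for all $S\in\NN$ and all $m$ large in terms of $S$,
$$
P_{2^{m+1}-1}(\{d\})\ll_SM_m\qquad(0\le d\le S2^{-m}).
$$
\end{claim}
\begin{proof}
Fix $S$, on which constants may depend. If $|I|=\delta_j$, then $W(B_j\times I)\ll M_j$. Apply Claim \ref{cl:exp}, with a fixed $\lambda>0$, to each of the $O(2^j)$ dyadic intervals of length $\delta_j$ that cover $[0,(S+5)2^{-j}]\cap[0,1/2]$. Since $M_j\ge j$, a union bound shows that on $G$, outside an event of probability $2^{-S-3}$,
\begin{equation}\label{eq:crude}
\nu(B_j\times I)\ll4^j(|I|+\delta_j)
\end{equation}
for all $j\ge j_0+2$ and all intervals $I$ in that range.

We may assume that $d<1/4$ is a multiple of $\delta_m/512$. Consider the pairs $i<n$ at distance $d$ with $n\in B_j$ and $j\le m$. By \eqref{eq:crude}, $O(M_j)$ of them are ordinary. At most $4M_j+1$ are dipoles, because an interval of length $\delta_j$ is selected only while it contains fewer than $4^{j+1}\delta_j$ distances. So we may discard $O(1)$ blocks. We discard those with $j<j_0+2$, those with $d\ge2^{-j}$, and the at most nine with $d\in(\delta_j/512)\ZZ\setminus\delta_j\ZZ$.

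For a remaining pair we have $d\in\delta_j\ZZ$ and $d<2^{-j}$. The integer $k_n$ is odd, whereas points of earlier blocks lie in $(\delta_j/256)\ZZ$. Hence $i\in B_j$, and the residues modulo $8$ show that $i$ and $n$ are of the same kind. Also $\|\xi_i-\xi_n\|$ is within $\delta_j$ of $d$, and so it is less than $2^{1-j}$. By (R) and (L), $i$ and $n$ are not layer indices. By (R) again, $i$ is \emph{crowded at time $n$}, by which we mean that some other $i'<n$ of the same block and kind has $\|\xi_{i'}-\xi_i\|\le2(d+\delta_j)$.

We treat heads and tails separately, in the blocks with $j_0+2\le j\le m$ and $d<2^{-j}$. Let $Z_n$ count the $i<n$ of the same block and kind as $n$ which are crowded at time $n$ and satisfy $\big|\|\xi_i-\xi_n\|-d\big|\le\delta_j$. By \eqref{eq:crude}, there are $O(4^j(d+\delta_j))$ crowded indices. Take $\gamma$ and $\tilde r_i$ as in the previous proof, with $S=2$. By \eqref{eq:local} and the Cauchy--Schwarz inequality,
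\begin{equation}\label{eq:crowded}
\sum_{i\text{ crowded}}e^{\gamma\tilde r_i/2}\ll2^j\big(2^j(d+\delta_j)\big)^{1/2}.
\end{equation}
The left-hand side is known before $\xi_n$ is drawn, and we stop if \eqref{eq:crowded} fails. Until then,
$$
\EE'e^{\gamma Z_n/2}-1\ll\EE'\big[Z_ne^{\gamma Z_n/2}\big]\ll\delta_j2^j\big(2^j(d+\delta_j)\big)^{1/2}.
$$
Since $M_j\le\min\{M_m,2^j\}$, the sum of these bounds over $n$ is
$$
\ll\sum_{j\le m}M_j\Big((2^jd)^{1/2}+(2^{-j}M_j)^{1/2}\Big)\ll M_m.
$$
So the probability that $G$ and \eqref{eq:crude} hold and $\sum_nZ_n>CM_m$ is at most $e^{-\gamma CM_m/4}$, once $C$ is large. There are $O(2^m)$ values of $d$, and $M_m\ge m$. For large $C$, the total probability over all $m$, all $d$ and both kinds is therefore at most $2^{-S-3}$. Removing the exceptional events for all $S$ from $G$ gives $G'$.
\end{proof}

An interval of distances splits into $O(m)$ dyadic pieces. The next claim bounds their joint fluctuation by $O(m)$, plus a small fraction of the weight, even when each piece is observed over its own time window.

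\begin{claim}\label{cl:boxes}
\emph{(Concentration on unions of boxes.)} Fix $S,K\in\NN$ and $\varepsilon\in(0,1)$. There is a power of two $\Lambda\ge4^K$ such that, for $m$ large in terms of $S,K,\varepsilon$, the following holds on $G$ outside an event of probability $2^{-m}$.

Put $\rho:=\Lambda\delta_m$ and $\sigma_0:=2^{m-K}-1$. Let $N\in B_m$, let $u<v$ be multiples of $\rho$ in $[\rho,S2^{-m}]$, and let $I_1,\dots,I_k$ be the maximal dyadic subintervals of $[u,v)$. Then, for all integers $\sigma_1,\dots,\sigma_k\in[\sigma_0,N]$, the set $U=\bigcup_{r=1}^k(\sigma_r,N]\times I_r$ satisfies
$$
|Q(U)-\mu(U)|\le\varepsilon W(U)+O_{S,K,\varepsilon}(m).
$$
\end{claim}
\begin{proof}
We have $k=O(m)$ and $|I_r|\ge\rho$. Choose $\Lambda$ so that $\eta:=5\cdot4^K/\Lambda\le\varepsilon/20$. For $n>\sigma_0$, true and nominal distances differ by at most $\eta\rho$. Put
$$
l_r:=\big\lceil2^{-m}/|I_r|\big\rceil\qquad\text{and}\qquad a_r:=\lfloor(N-\sigma_r)/l_r\rfloor.
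$$
Define $U^-$ by shrinking each $I_r$ by $\eta\rho$ at both ends and using the window $(N-a_rl_r,N]$. Define $U^+$ by enlarging each $I_r$ by $\eta\rho$ at both ends and using the window $(N-(a_r+1)l_r,N]\cap(\sigma_0,N]$. Then $U^-\subseteq U\subseteq U^+$ and $\nu(U^-)\le Q(U)\le\nu(U^+)$. Since $1\le2^ml_r|I_r|\le S+1$, we also have
$$
W(U^+\setminus U^-)\le4\eta W(U)+O(k)\qquad\text{and}\qquad W(U^\pm)\gg\sum_ra_r.
$$
Apply Claim \ref{cl:exp} with $2S$ and $\lambda=\pm\eta/(2C_{2S})$. For some $c=c(S,K,\varepsilon)>0$ and every $C>0$,
$$
\PP\Big(G\cap\big\{|\nu(U^\pm)-\mu(U^\pm)|>\eta W(U^\pm)+Cm\big\}\Big)\le2\exp\Big(-c\sum_ra_r-cCm\Big).
$$
The sets $U^\pm$ depend only on $N,u,v$ and $(a_r)$. Summing over $(a_r)$ costs a factor $(1-e^{-c})^{-k}=e^{O(m)}$, and there are $O(8^m)$ triples $(N,u,v)$. For large $C$, the total probability is at most $2^{-m}$. The claim follows because $\mu(U^+\setminus U^-)\le2W(U^+\setminus U^-)$.
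\end{proof}

\subsection{The effect of the feedback}

\begin{claim}\label{cl:error}
\emph{(The pair correlation error.)} There is a function $C(S,p)$, independent of the parameter sequences, such that almost surely on $G'$, for every power of two $S\ge1$ and all large $m$,
$$
N\Delta_N(S)\le C(S,p_m)M_m\qquad(N\in B_m).
$$
\end{claim}
\begin{proof}
Fix $S$. By the Borel--Cantelli lemma, it is enough to prove the bound for each $m$, on $G'$ and outside an event of probability $2^{-m}$. Constants may depend on $S$ and $p:=p_m$. We may assume that $m$ is large in terms of $S$ and $p$, since otherwise the bound is trivial. Put $T:=S2^{-m}<1/4$, and take $\varepsilon$ from Claim \ref{cl:mean}.

We first choose $K$. Let $\sigma_0=2^{m-K}-1$, and let $I\subseteq[0,T)$ be an interval with $|I|\ge4^K\delta_m\ge\delta_{m-K}$. All distances present at time $\sigma_0$ are multiples of $\delta_{m-K}/512$. Claim \ref{cl:mult}, applied at level $m-K$, gives $|D_{\sigma_0}(I)|\ll_S4^{m-K}|I|$. On the other hand, $W((\sigma_0,N]\times I)\ge4^m|I|/2$. So we can fix $K=K(S,p)$ such that
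\begin{equation}\label{eq:initial}
|D_{\sigma_0}(I)|\le\varepsilon W((\sigma_0,N]\times I)
\end{equation}
for all such $I$. Take $\rho=\Lambda\delta_m$ from Claim \ref{cl:boxes}, and assume that the conclusion of that claim holds. For a box $U_r=(\sigma_r,N]\times I_r$ we have the identity
\begin{equation}\label{eq:balance}
D_N(I_r)=D_{\sigma_r}(I_r)+\beta_r+Q(U_r)-W(U_r),
\end{equation}
where $\beta_r$ counts the dipoles with tail in $(\sigma_r,N]$ and distance in $I_r$.

\smallskip
\noindent\emph{Upper bound.} Let $[u,v)$ and $I_1,\dots,I_k$ be as in Claim \ref{cl:boxes}. Let $(\sigma_r+1,\sigma_r+2)$ be the last dipole within $(\sigma_0,N]$ whose distance lies in $I_r$; if there is none, put $\sigma_r:=\sigma_0$. Such a dipole is active. The dyadic interval $I_r$ avoids $0$, so it lies in a shell, and $|I_r|\ge\delta_{m-K}$. Hence $I_r$ is one of the intervals met in the bisection for this dipole, and $D_{\sigma_r}(I_r)<0$.

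Together with \eqref{eq:initial}, this shows that $D_{\sigma_r}(I_r)\le\varepsilon W(U_r)$ and $\beta_r\le1$ in both cases. Sum \eqref{eq:balance} over $r$, and use Claim \ref{cl:boxes} and then \eqref{eq:deficit}. We obtain
\begin{equation}\label{eq:up}
D_N([u,v))\le\mu(U)-(1-2\varepsilon)W(U)+O(m)\le O(m).
\end{equation}

\smallskip
\noindent\emph{Lower bound.} Suppose that $\rho<T$ and take $[u,v)=[\rho,T)$, so that the $I_r$ are shells. Now let $(\sigma_r+1,\sigma_r+2)$ be the last inactive dipole within $(\sigma_0,N]$ that is assigned to $I_r$; again put $\sigma_r:=\sigma_0$ if there is none. By the definition of activity and \eqref{eq:initial}, we have $D_{\sigma_r}(I_r)\ge-\varepsilon W(U_r)$. If $\alpha_r$ dipoles within $(\sigma_r,N]$ are assigned to $I_r$, then $\beta_r\ge\alpha_r-1$. By \eqref{eq:balance}, Claim \ref{cl:boxes} and \eqref{eq:capacity},
\begin{equation}\label{eq:down}
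D_N([\rho,T))\ge\mu(U)+\sum_r\alpha_r-(1+2\varepsilon)W(U)-O(m)\ge-O(m).
\end{equation}

\smallskip
Let $t\in[\rho,T]$ be a multiple of $\rho$. Applying \eqref{eq:up} to $[\rho,t)$ and $[t,T)$, and using \eqref{eq:down}, we get $|D_N([\rho,t))|\ll m\le M_m$. By Claim \ref{cl:mult}, every interval $I\subseteq[0,T)$ of length at most $\rho$ has $|D_N(I)|\ll M_m$. Hence $|D_N([0,t))|\ll M_m$ for all $t\le T$, whether or not $\rho<T$. The claim follows from \eqref{eq:FD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H_j$ be the least power of $2$ with
$$
H_j\ge\max\Big\{j,\ \max_{n\le2^j}\frac n{f(n)}\Big\}.
$$
Since $f$ is weakly increasing, $H_{j+1}/H_j\in\{1,2\}$. Since $f$ tends to infinity, $H_j=o(2^j)$. Take $p_j:=8A$ and
\begin{equation}\label{eq:choice}
M_j:=\min\{2^j,\ 2^{13}p_jH_j\}.
\end{equation}
Then \eqref{eq:par} holds. Choose an outcome satisfying Claim \ref{cl:error}. For large $m$ and $N\in B_m$, Claim \ref{cl:gaps} gives
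$$
g(N)\le2^m/H_m\le f(2^m)\le f(N),
$$
and Claim \ref{cl:error} gives $N\Delta_N(S)\ll_SH_m$. This proves \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

We keep $H_j$ and \eqref{eq:choice}, but let $p_j$ tend to infinity. Start from $p_{j_0}=8A$, and allow $p_{j+1}=2p_j$ only when $H_{j+1}=H_j$. There are infinitely many such $j$, because $H_j=o(2^j)$. Make the doublings so rare that $p_j\le2^{j/2}$, that $p_jH_j=o(2^j)$, and that, for large $j$,
$$
p_j\,C(S,p_j)\le\omega(2^j)\qquad\text{for all powers of two }1\le S\le p_j .
$$
Then \eqref{eq:par} holds. Claims \ref{cl:gaps} and \ref{cl:error} give the required bounds for $g$ and $E_N(S)$ almost surely on $G'$. It remains to check the correlations of higher order.

For $l\ge1$ put $z_{2l}:=\xi_{2l}$ if $2l$ is a head, and otherwise let $z_{2l}$ be a new independent uniform point. Put $z_{2l+1}:=z_{2l}+1/2$ and $z_1:=0$. The points $2z_{2l}$ are independent and uniform, so almost surely they have Poissonian correlations of all orders; see e.g.\ \cite{HZ}. Tuples of nearby points among $z_2,\dots,z_{2L+1}$ correspond two-to-one to tuples of nearby points among $2z_2,2z_4,\dots,2z_{2L}$, with all differences doubled. Hence $(z_n)$ also has Poissonian correlations of all orders almost surely.

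Each period contains two layer indices and at most $2A$ active dipoles. Since $p_j\to\infty$ and $2^j\delta_j\to0$, we have $\|x_n-z_n\|=o(1/N)$ uniformly for $n\le N$, apart from $o(N)$ exceptional indices.

Fix $k$ and $\phi\in C_c(\mathbf{R}^{k-1})$. Choose $S$ so that every tuple contributing to the correlation sum has diameter at most $S/N$. For either sequence, let $v_i$ be the number of its first $N$ terms within $S/N$ of the $i$th term. Then $\sum_{i\le N}v_i^{2k}=O(N)$. For $(z_n)$ this follows from the convergence of its correlations. For $(x_n)$ and $N\in B_m$ it follows from \eqref{eq:local} with $j=m+2$ and $4S$ in place of $S$, since $y_i^{(m+2)}=x_i$ for $i\le N$.

So each correlation sum has $O(N)$ contributing tuples. By the Cauchy--Schwarz inequality, only $o(N)$ of them contain an exceptional index. On the other tuples, the values of $\phi$ for the two sequences differ by $o(1)$ uniformly. The two sequences therefore have the same limiting correlations, almost surely on $G'$. \qed

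\end{document}
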